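\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\gev{\mathfrak g_{\bar 0}}
\newcommand\godd{\mathfrak g_{\bar 1}}
\newcommand\gha{\widehat{\mathfrak g}}
\newcommand\ghev{\widehat{\mathfrak g}_{\bar 0}}
\newcommand\e{\epsilon}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\W{\mathcal W}
\newcommand\vac{\mathbf 1}

\begin{document}
\title[The decomposition of $V_{-2}(osp(2n+8|2n))$]{A short proof of the decomposition of $V_{-2}(osp(2n+8|2n))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

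\begin{abstract}
Adamovi\'c, M\"oseneder Frajria, Papi and Per\v{s}e proved that the simple affine vertex superalgebra $V_{-2}(osp(2n+8|2n))$ is a direct sum of $n+1$ irreducible modules for its conformal subalgebra $V_{-2}(D_{n+4})\otimes V_1(C_n)$. We give a short, self-contained proof. We first show, by comparing conformal weights, that $n+1$ explicit singular vectors generate the whole algebra under the even currents. The contravariant form then gives both complete reducibility and the simplicity of the subalgebra. The proof uses no free field realization, no fusion rules and no representation theory of $V_{-2}(D_{n+4})$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This note concerns the conformal embeddings in affine vertex superalgebras studied by Adamovi\'c, M\"oseneder Frajria, Papi and Per\v{s}e in \cite{AMPP}. Let $\g=\gev\oplus\godd$ be a basic classical Lie superalgebra and $V_k(\g)$ its simple affine vertex algebra of level $k$. The even currents generate a subalgebra $\mathcal V_k(\gev)$, which is called \emph{conformal} if its Sugawara vector equals that of $V_k(\g)$. The levels where this happens are listed in \cite{AMPP}, and two questions are asked there about each of them.

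\begin{problem}[Simplicity]\label{p1}
Is the vertex algebra $\mathcal V_k(\gev)$ simple?
\end{problem}

\begin{problem}[Decomposition]\label{p2}
How does $V_k(\g)$ decompose under $\mathcal V_k(\gev)$?
\end{problem}

The principal case settled in \cite{AMPP} is $\g=osp(2n+8|2n)$, $k=-2$. Our purpose is to give a simpler proof of that result (Theorem 3 of \cite{AMPP}, together with Theorem 7.1 there).

\begin{theorema}\label{main}
Let $n\ge1$ and $\g=osp(2n+8|2n)$. The subalgebra $\mathcal V_{-2}(\gev)$ of $V_{-2}(\g)$ is conformal and is isomorphic to the simple vertex algebra $V_{-2}(so(2n+8))\otimes V_1(sp(2n))$. As a module over this subalgebra,
$$
V_{-2}(\g)\cong\bigoplus_{i=0}^n L_{-2}(i\omega_1)\otimes L_1(\omega_i).
$$
\end{theorema}

The proof in \cite{AMPP} solves Problem \ref{p1} first, deduces complete reducibility, and then identifies the summands. It relies on:
\begin{itemize}
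\item a free field realization of a quotient of $V^{-2}(\g)$;
\item the rationality and the fusion rules of $V_1(sp(2n))$;
\item the results of \cite{AKMPP} on $so(2n+8)$ at level $-2$, namely the generators of the maximal ideal, the classification of irreducible modules and the semisimplicity of the category $KL_{-2}$. These involve quantum Hamiltonian reduction.
\end{itemize}
The modules of $V_{-2}(\g)$ itself were later studied in \cite{AMP1}, and Arakawa, Dai and Song \cite{ADS} have realized this algebra by BRST reduction. We are not aware of another proof of Theorem \ref{main}.

We avoid all three ingredients by reversing the order of the argument. We start from $n+1$ highest weight submodules $\W_0,\dots,\W_n$ for the even currents, without knowing whether they are irreducible. A table of six conformal weights shows that the odd currents map $\W_i$ into $\W_{i-1}+\W_{i+1}$, so these submodules span $V_{-2}(\g)$. They are mutually orthogonal for the contravariant form of $V_{-2}(\g)$. Hence the form is nondegenerate on each of them, and each is irreducible. Problem \ref{p1} is then the case $i=0$.

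Several ideas are taken from earlier work. The generators of the $\W_i$ appear in \cite[Section 7]{AMPP}, where they are studied through free fields, and so do the first two rows of our table. The device of passing to the largest offending mode comes from the proof of \cite[Theorem 2.3]{AMPP}, a super version of a theorem of Adamovi\'c and Per\v{s}e \cite{AP}. Lemma \ref{relations}(1) is an instance of the conformality criterion of \cite{AP}, and Lemma \ref{relations}(2) is the familiar integrability relation at level one. That a highest weight module with a nondegenerate contravariant form is irreducible is classical (cf. \cite[Chapter 9]{Kac}); invariant forms were used to detect conformal embeddings in \cite{AMP2}. Everything we need from this list is proved below. Our only external inputs are the textbook facts recalled in Section \ref{setup}.

\section{Setup and preliminary results}\label{setup}

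\subsection{Notation}
Fix $n\ge1$, put $m=n+4$, and let $\g=osp(2m|2n)$ with the invariant form $(x|y)=\frac12 str(xy)$. Then $\gev=so(2m)\oplus sp(2n)$ and $\godd=\C^{2m}\otimes\C^{2n}$. The dual of the Cartan subalgebra $\h$ has an orthogonal basis $\e_1,\dots,\e_m,\delta_1,\dots,\delta_n$ with $(\e_p|\e_p)=1$ and $(\delta_q|\delta_q)=-1$. The odd roots are $\pm\e_p\pm\delta_q$. As positive roots of $\gev$ we take $\e_p\pm\e_q$, $\delta_p\pm\delta_q$ ($p<q$) and $2\delta_q$. For a weight $\nu$ we write
$$
\nu=\sum_{p=1}^m a_p\e_p+\sum_{q=1}^n b_q\delta_q,\qquad
|\nu|=\sum_p|a_p|+\sum_q|b_q|.
$$
It is dominant if $a_1\ge\dots\ge a_{m-1}\ge|a_m|$ and $b_1\ge\dots\ge b_n\ge0$. If $M$ and $E$ are finite-dimensional $\gev$--modules and $E$ is irreducible of highest weight $\lambda$, then each irreducible summand of $M\otimes E$ has highest weight $\lambda+\mu$ for some weight $\mu$ of $M$ (see \cite[\S 24]{Hum}).

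Set $V=V_{-2}(\g)$. We write $Y(u,z)=\sum_r u(r)z^{-r-1}$ for $u\in V$ and identify $x\in\g$ with $x(-1)\vac$. Thus $V$ is an irreducible module for the affine superalgebra $\gha$, with
\begin{equation}\label{bracket}
[x(r),y(s)]=[x,y](r+s)-2r\,\delta_{r,-s}(x|y).
\end{equation}
The subalgebra $\ghev$ acts at level $-2$ for $so(2m)$ and at level $1$ for $sp(2n)$. A nonzero weight vector in a $\ghev$--module is \emph{singular} if it is killed by $g(s)$ for all $g\in\gev$, $s>0$, and by $g(0)$ for all positive root vectors $g\in\gev$.

We denote by $L_k(\mu)$ the irreducible highest weight module of level $k$ whose top component has highest weight $\mu$. In Theorem \ref{main} the first factor refers to $so(2m)$, where $\omega_1=\e_1$. The second refers to $sp(2n)$, where $\omega_i=\delta_1+\dots+\delta_i$ and $\omega_0=0$.

Let $V[d]$ be the subspace of conformal weight $d$ and $V[d]_\nu$ its $\nu$--weight space. The space $V[d]$ is spanned by the monomials $u_1(-r_1)\cdots u_l(-r_l)\vac$, where the $u_j\in\g$ are weight vectors, $r_j\ge1$ and $\sum r_j=d$. There are at most $d$ factors, and every root $\alpha$ has $|\alpha|=2$ and $\e_1$--coordinate $0$ or $\pm1$. Therefore
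\begin{equation}\label{bound}
V[d]_\nu\ne0\quad\Longrightarrow\quad a_1\le d\ \text{ and }\ |\nu|\le 2d.
\end{equation}

\subsection{Sugawara vectors}
The dual Coxeter numbers of $\g$, $so(2m)$ and $sp(2n)$ are $6$, $2n+6$ and $n+1$. No level is critical, so the Sugawara vectors $\omega_\g,\omega_{\gev}\in V[2]$ are defined \cite[\S 5.7]{KacV}. The elements of $\g$ (resp. $\gev$) are primary of conformal weight $1$ for $\omega_\g$ (resp. $\omega_{\gev}$), and $\omega_\g(1)$ acts on $V[d]$ as $d$.

Let $F$ be an irreducible $\gev$--submodule, of highest weight $\nu$, in a quotient of the $\ghev$--module $V$. If the positive modes of $\gev$ kill $F$, then $\omega_{\gev}(j)F=0$ for $j\ge2$, and $\omega_{\gev}(1)$ acts on $F$ through the Casimir operators of the two factors, by the scalar
\begin{equation}\label{h}
h(\nu)=\frac{\sum_p a_p(a_p+2n+8-2p)+\sum_q b_q(b_q+2n+2-2q)}{4(n+2)}.
\end{equation}
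We need only the following case, in which $c\in\{0,1\}$ and $0\le j\le n$:
\begin{equation}\label{hspecial}
h(a\e_1+c\e_2+\delta_1+\dots+\delta_j)=\frac{a(a+2n+6)+c(2n+5)+j(2n+2-j)}{4(n+2)}.
\end{equation}

\subsection{The contravariant form}
Let $\sigma$ be the Chevalley anti-involution of $\g$. If $\g$ is defined by the Gram matrices
$\left(\begin{smallmatrix}0&I_m\\ I_m&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&I_n\\ -I_n&0\end{smallmatrix}\right)$, one can take $\sigma(x)=Dx^tD$, where $x^t$ is the ordinary transpose and $D=\mathrm{diag}(I_{2m},I_n,-I_n)$. It fixes $\h$ pointwise and preserves $\gev$. The rule $x(r)\mapsto\sigma(x)(-r)$ extends it to an anti-involution of the associative algebra $U(\gha)$ which preserves $U(\ghev)$.

Like every highest weight module, $V$ carries a symmetric bilinear form, the Shapovalov form (cf. \cite[\S 9.4]{Kac}, \cite{GK}), such that
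\begin{equation}\label{form}
\langle\vac,\vac\rangle=1,\qquad
\langle uv,w\rangle=\langle v,\sigma(u)w\rangle\quad(u\in U(\gha),\ v,w\in V).
\end{equation}
The spaces $V[d]_\nu$ are mutually orthogonal. The radical is a proper $\gha$--submodule, so the form is nondegenerate. A vector killed by all positive modes of $\g$ is orthogonal to every monomial other than $\vac$. Hence, for $v\in V[d]$ with $d>0$,
\begin{equation}\label{vanish}
x(r)v=0\ \text{ for all }x\in\g,\ r>0\quad\Longrightarrow\quad v=0.
\end{equation}

\section{The conformal embedding $\gev\subset\g$ at $k=-2$}

Choose root vectors $e,f$ for the roots $2\delta_1,-2\delta_1$ so that $\{e,[e,f],f\}$ is an $sl(2)$--triple. Then $[e,f]$ acts on a vector of weight $\nu$ by $b_1$.

\begin{lemma}\label{relations}
The following relations hold in $V$:
\begin{enumerate}
\item $\omega_\g=\omega_{\gev}$;
\item $e(-1)^2\vac=0$.
\end{enumerate}
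\end{lemma}

\begin{proof}
In both cases we apply \eqref{vanish}.

(1) The positive modes of $\gev$ kill $\godd\subset V[1]$, and $h(\e_1+\delta_1)=1$ by \eqref{hspecial}. So every $x\in\g$ is primary of weight $1$ for both Sugawara vectors. Thus $\Omega=\omega_\g-\omega_{\gev}$ satisfies $\Omega(j)x=0$ for all $j\ge1$. By skew-symmetry, with $T$ the translation operator,
$$
x(r)\Omega=\sum_{j\ge0}\frac{(-1)^{r+j+1}}{j!}\,T^j\bigl(\Omega(r+j)x\bigr)=0\qquad(r>0).
$$

(2) Let $x\in\g$ have weight $\alpha$ and let $r>0$. By \eqref{bound}, $x(r)e(-1)^2\vac$ vanishes unless $|4\delta_1+\alpha|\le2(2-r)$, that is, unless $r=1$ and $\alpha=-2\delta_1$. Since $sp(2n)$ acts at level $1$, we have $[f(1),e(-1)]=1-[e,f](0)$, and so
\[
f(1)e(-1)^2\vac=(1-2)\,e(-1)\vac+e(-1)\vac=0.\qedhere
\]
\end{proof}

By (1), every $\ghev$--submodule of $V$ is stable under $\omega_\g(1)$. It is therefore the sum of its intersections with the spaces $V[d]_\nu$.

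\begin{cor}\label{constraints}
Let $N\subset V$ be a $\ghev$--submodule and let $v\in V/N$ be a singular vector of weight $\nu$. Then $\nu$ is dominant, $b_1\le1$, $h(\nu)\in\Z$, and $v$ lies in the image of $V[h(\nu)]_\nu$.
\end{cor}

\begin{proof}
Since $V/N$ is a sum of finite-dimensional $\gev$--modules, $\nu$ is dominant and $F=U(\gev)v$ is irreducible. The positive modes of $\gev$ kill $F$. By Lemma \ref{relations}(1) and \eqref{h}, $v$ has conformal weight $h(\nu)$, which gives the last two claims.

By Lemma \ref{relations}(2), $Y(e,z)^2=0$ on $V$. The coefficient of $z^{-2}$ is $e(0)^2+2\sum_{r>0}e(-r)e(r)$, so $e(0)^2F=0$. As $F$ contains an irreducible $sl(2)$--module of highest weight $b_1$, we get $b_1\le1$.
\end{proof}

\section{Decomposition of $V_{-2}(\g)$}

\subsection{Singular vectors}
For $1\le j\le n$, choose root vectors $x_j,y_j$ for the odd roots $\e_1+\delta_j$ and $-\e_1-\delta_j$, with $(y_j|x_j)=1$. Since $2\e_1+\delta_j+\delta_l$ is never a root, the operators $x_j(-1)$ anticommute and have square zero. For $0\le i\le n$ set
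$$
\lambda_i=i\e_1+\delta_1+\dots+\delta_i,\qquad
W_i=x_i(-1)\cdots x_1(-1)\vac\in V[i]_{\lambda_i}.
$$
In particular $W_0=\vac$.

\begin{lemma}\label{singular}\
\begin{enumerate}
\item $V[i]_{\lambda_i}=\C W_i$.
\item $y_i(1)W_i=-(i+1)W_{i-1}$ for $i\ge1$. Hence all the $W_i$ are nonzero.
\item Each $W_i$ is singular.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A monomial in $V[i]$ whose weight has $\e_1$--coordinate $i$ has exactly $i$ factors. Each is the $(-1)$--mode of a root vector for a root $\e_1\pm\e_p$ or $\e_1\pm\delta_q$. If these $i$ roots add up to $\lambda_i$, they are $\e_1+\delta_1,\dots,\e_1+\delta_i$ in some order, and the monomial is a multiple of $W_i$.

(2) The vector $y_i(1)W_{i-1}\in V[i-2]$ has a weight $\nu$ with $|\nu|=|i-2|+i>2(i-2)$, so it is zero by \eqref{bound}. By invariance of the form on $\g$, the element $[y_i,x_i]\in\h$ acts on $W_{i-1}$ by $-(\e_1+\delta_i|\lambda_{i-1})=-(i-1)$. Now \eqref{bracket} gives
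$$
y_i(1)W_i=\bigl([y_i,x_i](0)-2\bigr)W_{i-1}=-(i+1)W_{i-1}.
$$

(3) If $g\in\gev$ is a positive root vector, then $[g,x_j]$ is zero or a multiple of some $x_l$ with $l<j$. Since $x_l(-1)^2=0$, we get $g(0)W_i=0$. Next let $g\in\gev$ have weight $\alpha$, and suppose that $g(s)W_i\ne0$ with $s>0$. The first inequality in \eqref{bound} forces $s=1$ and $\alpha=-\e_1\pm\e_p$ with $p>1$. Then $|\lambda_i+\alpha|\ge 2i>2(i-1)$, against the second inequality.
\end{proof}

Let $\W_i=U(\ghev)W_i$. It is a highest weight module, contained in $\bigoplus_{d\ge i}V[d]$, and $\W_0=\mathcal V_{-2}(\gev)$. We put $\W_{-1}=\W_{n+1}=0$.

\subsection{The action of the odd currents}

\begin{proposition}\label{odd}
For $x\in\godd$, $r\in\Z$ and $0\le i\le n$,
$$
x(r)\,\W_i\subset\W_{i-1}+\W_{i+1}.
$$
\end{proposition}

\begin{proof}
Let $N=\W_{i-1}+\W_{i+1}$ and $E=U(\gev)W_i$. The $\gev$--module $E$ is irreducible of highest weight $\lambda_i$ and is killed by the positive modes of $\gev$. Let $P_r$ be the span of the vectors $x(r)w$ with $x\in\godd$, $w\in E$. We have
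\begin{equation}\label{comm}
[g(s),x(r)]=[g,x](r+s)\qquad(g\in\gev,\ x\in\godd).
\end{equation}
Hence the vectors which all odd modes send into $N$ form a $\ghev$--submodule of $V$. So it suffices to prove that $P_r\subset N$ for all $r$.

Suppose this fails. As $P_r=0$ for $r>i$, there is a largest $r$ with $P_r\not\subset N$. By \eqref{comm}, $g(s)P_r\subset P_{r+s}\subset N$ for $s>0$. Thus the image of $P_r$ in $V/N$ is a nonzero quotient of the $\gev$--module $\godd\otimes E$, killed by the positive modes of $\gev$. It therefore contains a singular vector $v$, whose weight has the form
$$
\nu=\lambda_i\pm\e_p\pm\delta_q.
$$

By Corollary \ref{constraints}, $\nu$ is dominant and $b_1\le1$. So its orthogonal part is $(i\pm1)\e_1$ or $i\e_1+\e_2$, and its symplectic part is $\delta_1+\dots+\delta_j$ with $j=i\pm1$ and $0\le j\le n$. Put $t=\frac{i+1}{n+2}$. Formula \eqref{hspecial} gives the following values of $h(\nu)$:
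$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
\text{orthogonal part of }\nu & j=i+1 & j=i-1\\
\hline
(i+1)\e_1 & i+1 & i+t\\
(i-1)\e_1 & i-t & i-1\\
i\e_1+\e_2 & \ i+1-t/2\ & \ i+t/2\
\end{array}
$$
Since $0<t<1$ and $h(\nu)$ is an integer, we must have $\nu=\lambda_j$ and $h(\nu)=j$. By Corollary \ref{constraints} and Lemma \ref{singular}(1), $v$ lies in the image of $V[j]_{\lambda_j}=\C W_j\subset N$. Hence $v=0$, a contradiction.
\end{proof}

\subsection{Semi-simplicity}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{odd}, $\sum_i\W_i$ is a $\gha$--submodule of $V$. It contains $\vac$, so
\begin{equation}\label{sum}
V=\W_0+\dots+\W_n.
\end{equation}
If $i<j$, then $\langle W_i,\W_j\rangle=0$, because the conformal weights in $\W_j$ are at least $j$. Since $\sigma$ preserves $U(\ghev)$, \eqref{form} gives $\langle\W_i,\W_j\rangle=0$. Thus the sum \eqref{sum} is orthogonal. As the form is nondegenerate on $V$, the sum is direct and the form is nondegenerate on each $\W_i$.

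Let $N$ be a proper $\ghev$--submodule of $\W_i$. It does not contain $W_i$, so its component in $V[i]_{\lambda_i}=\C W_i$ is zero and $\langle W_i,N\rangle=0$. By \eqref{form}, $\langle\W_i,N\rangle=0$, whence $N=0$. So $\W_i$, which is nonzero by Lemma \ref{singular}(2), is irreducible of highest weight $\lambda_i$. That is,
$$
\W_i\cong L_{-2}(i\omega_1)\otimes L_1(\omega_i).
$$
For $i=0$ this says that $\mathcal V_{-2}(\gev)$ is the simple vertex algebra $V_{-2}(so(2n+8))\otimes V_1(sp(2n))$. It is conformal by Lemma \ref{relations}(1).
\end{proof}

The two corollaries which close \cite{AMPP} also follow. For subspaces $A,B\subset V$, let $A\cdot B$ be the span of all $u(r)w$ with $u\in A$, $w\in B$, $r\in\Z$.

\begin{cor}\
\begin{enumerate}
\item $\W_1\cdot\W_i=\W_{i-1}\oplus\W_{i+1}$ for $0\le i\le n$.
\item The commutant of $V_1(sp(2n))$ in $V_{-2}(\g)$ is $V_{-2}(so(2n+8))$.
\end{enumerate}
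\end{cor}

\begin{proof}
(1) By the Borcherds identity, the vectors $u\in V$ whose modes all map $\W_i$ into $\W_{i-1}+\W_{i+1}$ form a $\ghev$--submodule. It contains $W_1$ by Proposition \ref{odd}, which gives one inclusion. Conversely, $\W_1\cdot\W_i$ is a $\ghev$--submodule. As $\godd\subset\W_1$, it contains $x_{i+1}(-1)W_i=W_{i+1}$ if $i<n$, and $y_i(1)W_i=-(i+1)W_{i-1}$ if $i>0$.

(2) A nonzero vector of $L_1(\omega_i)$ is killed by all nonnegative modes of $sp(2n)$ exactly when $i=0$ and it is a multiple of the vacuum.
\end{proof}

\begin{remark}
The argument sees only the modules which occur in $V_{-2}(\g)$. It does not reprove the results of \cite{AKMPP} on the whole category $KL_{-2}$ for $so(2n+8)$; it shows that Theorem \ref{main} does not depend on them.
\end{remark}

\end{document}
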